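\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\renewcommand{\S}{\mathbb S}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\Op}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Genealogies of convex solids under abrasion]{Abrasion realizes every genealogy of convex solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The static equilibria of a convex solid, together with the separatrices joining them, form a graph on the sphere. As the solid changes shape, this graph undergoes saddle-node and saddle-saddle bifurcations and traces a walk in the metagraph of Domokos, Holmes and L\'angi. We determine which walks are traced by solutions of the equations of abrasion. For every strictly parabolic curvature flow, including those of Firey and Bloore, every finite walk is the exact history of an open set of homogeneous convex bodies: no other equilibria and no other bifurcations occur. For Firey's flow and the mean curvature flow we also describe the whole life of a body. A typical body follows a finite walk that ends at the class of the tri-axial ellipsoid, and every such walk occurs. In particular, all tertiary edges of the metagraph are physical, as conjectured by Domokos, Holmes and L\'angi.
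\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

As a pebble wears, the positions in which it can rest change. For a homogeneous convex body $K$ these \emph{static equilibria} are the critical points of the distance $r_K$ from the center of mass to the boundary. When they are nondegenerate, the numbers $S,U,H$ of minima, maxima and saddles satisfy $S+U-H=2$, and $\{S,U\}$ is called the \emph{primary class} of $K$. V\'arkonyi and Domokos \cite{VD} proved that every primary class occurs, including the class $\{1,1\}$ of the g\"omb\"oc. The Morse-Smale complex of $r_K$ carries more information. As an abstract graph it defines the \emph{secondary class} of $K$, and as an embedded graph the \emph{tertiary class}. Domokos, L\'angi and Szab\'o \cite{DLSz} showed that all of these occur as well.

Domokos, Holmes and L\'angi \cite{DHL} arranged the tertiary classes in a \emph{metagraph} $\G$, whose edges are the codimension 1 bifurcations. They realized all edges joining distinct secondary classes by specially designed truncations of convex bodies, and conjectured that the remaining edges can be realized too. The question behind their work, which they left open, is which paths in $\G$ are taken by abrasion. They also reported that, of the two secondary classes in $\{2,2\}$, only that of the ellipsoid had been found among natural pebbles.

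In the standard model of collisional abrasion the surface moves inward with normal speed
\begin{equation}\label{eq:flow}
F(\kappa_1,\kappa_2),\qquad \partial F/\partial\kappa_1>0,\quad \partial F/\partial\kappa_2>0,
\end{equation}
where $F$ is a smooth, positive, symmetric function of the principal curvatures $\kappa_1,\kappa_2>0$. The main examples are Firey's flow $F=\kappa_1\kappa_2$ \cite{Firey}, the mean curvature flow $F=\kappa_1+\kappa_2$, and Bloore's flow $F=(1+R\kappa_1)(1+R\kappa_2)$ for abraders of radius $R$ \cite{Bloore}. Here the initial shape is the only freedom, and the evolution is smoothing and irreversible, so one expects it to forbid many paths. In the plane it does: under curve shortening, the number of critical points of the distance from a fixed point cannot increase \cite{Grayson,Domokos}. For functions of two variables, Lifshitz and Pizer \cite{LP} and Damon \cite{Damon} showed that the heat equation can create critical points. Domokos \cite{Domokos} showed under probabilistic assumptions that, for \eqref{eq:flow}, annihilations nevertheless prevail on average.

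The closest earlier realization theorem that we know is due to Benaroya, Enciso and Peralta-Salas \cite{BEP}, who build on \cite{EGP}. They construct solutions of the planar heat and Navier-Stokes equations in which critical points are created and annihilated along approximately prescribed space-time curves. Those solutions may have other critical points, and their separatrices are not controlled. A tertiary class depends on all critical points and all separatrices, so our problem calls for a different construction.

We show that, over bounded time intervals, abrasion forbids no finite path. For Firey's flow and the mean curvature flow, the only restriction on the life of a typical body is the class in which it ends.

\subsection{Definitions and main results}

From now on convex bodies have uniform density, $C^\infty$ boundary and positive curvature, and we use the $C^\infty$ topology on their support functions. We regard $r_K$ as a function on the round sphere $\S^2$. Radial projection maps the trajectories of $\nabla r_K$ to the gradient trajectories of the distance function on $\partial K$. We write $K(t)$ for the solution of \eqref{eq:flow} with $K(0)=K$. The function $r_{K(t)}$ is always measured from the moving center of mass.

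Let $f\in C^\infty(\S^2)$. A saddle of $f$ has two ascending and two descending separatrices. A \emph{fold}, or saddle-node, is a critical point at which the Hessian has rank one and the third derivative along its kernel is nonzero. If the nonzero eigenvalue is negative, the fold is \emph{of maximum type}. It then has one ascending separatrix and two descending ones, and the latter bound a sector of trajectories ascending to the fold. Folds of minimum type are symmetric to these. A \emph{connection} is a trajectory that is a separatrix of both of its ends.

\begin{defn}
A function is \emph{generic} if it has no degenerate critical point and no connection. The set of generic functions is $\M$. The set $\Sigma$ consists of the functions whose critical points are nondegenerate or folds, and which have either one fold and no connection, or one connection and no fold. The \emph{class} of $f\in\M\cup\Sigma$ is the embedded graph formed by its critical points and separatrices, up to orientation preserving homeomorphisms of $\S^2$ that respect the types of the vertices and the directions of the edges.
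\end{defn}

We use the following standard facts \cite{Sotomayor,PT,GH}. The set $\M$ is open, even in the $C^2$ topology, and the class is locally constant on it. The set $\M\cup\Sigma$ is open and $\Sigma$ is a hypersurface in it. Near a point of $\Sigma$, the class is constant on $\Sigma$ and on each of its two sides.

\begin{defn}
A smooth path $f_t$, $t\in[0,T]$, is \emph{regular} if it lies in $\M\cup\Sigma$, has its ends in $\M$, and is transversal to $\Sigma$. Its \emph{history} is the finite sequence of classes through which it passes, including those on $\Sigma$.
\end{defn}

By the facts above, a path that is $C^\infty$-close to a regular path is regular and has the same history. We refer to this as \emph{stability}.

\begin{defn}
The vertices of the \emph{metagraph} $\G$ are the classes of generic functions. Its edges are the histories $(\Gamma_-,\Gamma_0,\Gamma_+)$ of regular paths that cross $\Sigma$ once. An edge is \emph{primary} if its ends have different numbers of critical points, \emph{tertiary} if they are isomorphic as abstract graphs, and \emph{secondary} otherwise. A vertex or an edge is \emph{physical} if it is realized by the function $r_K$ of a convex body, or of a one-parameter family of convex bodies.
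\end{defn}

This is the metagraph of \cite{DHL}, except that we allow loops and distinguish mirror images. Both changes only strengthen our results. Every history is a finite walk in $\G$. The earlier results, in which the bodies are not required to be as smooth as ours, read as follows.

\begin{thm}[\cite{DLSz,DHL}]\label{thm:old}
Every vertex of $\G$, and every primary or secondary edge of $\G$, is physical.
\end{thm}

We do not use this theorem. Our main result replaces single edges by arbitrary walks, and freely chosen deformations by solutions of \eqref{eq:flow}.

\begin{thm}\label{thm:main}
Fix any flow \eqref{eq:flow} and any finite walk $W$ in $\G$. In every neighborhood of every ball there is a nonempty open set of convex bodies $K$ such that, for some $T>0$, the path $r_{K(t)}$, $t\in[0,T]$, is regular and has history $W$.
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] All edges of $\G$ are physical. In particular, Conjecture~2 of \cite{DHL} on tertiary edges is true.
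\item[(ii)] Under any flow \eqref{eq:flow}, the primary class $\{S,U\}$ can follow any finite path with unit steps in the lattice of pairs of positive integers.
\item[(iii)] For any flow \eqref{eq:flow}, no nonconstant real function of the tertiary class is nonincreasing along all solutions.
\end{enumerate}
\end{cor}

Under Firey's flow and the mean curvature flow every convex body shrinks to a point in finite time \cite{Andrews,Huisken}. We say that $K$ has \emph{complete history} $W$ if $r_{K(t)}$, $t\in[0,T]$, is regular with history $W$ for all $T$ close enough to this extinction time. Let $\E$ be the class of the tri-axial ellipsoid.

\begin{thm}\label{thm:life}
Consider Firey's flow or the mean curvature flow.
\begin{enumerate}
\item[(i)] Every body in an open and dense set of convex bodies has a complete history, and it is a finite walk ending at $\E$.
\item[(ii)] Every finite walk ending at $\E$ is the complete history of all bodies in a nonempty open set.
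\end{enumerate}
\end{thm}

Thus an ellipsoid-like body can wear into a g\"omb\"oc and back as often as we wish, and the passage between the two classes in $\{2,2\}$ can occur in both directions. However, only the class of the ellipsoid is final for typical bodies, in agreement with the observation in \cite{DHL}.

\subsection{Sketch of proof}

Near a ball, \eqref{eq:flow} reduces to the heat equation on $\S^2$, as Bloore \cite{Bloore} noticed. The center of mass stays fixed to first order if the first spherical harmonics vanish. We therefore realize walks by solutions of the heat equation without first harmonics, and then appeal to stability. A similar passage from the linear to the nonlinear equation is used in \cite{BEP}.

The solution is built backward in time, one edge at a time. Given an initial function $u$, we add to it a tall and very thin ridge along a curve. The ridge has little mass, so it melts quickly and hardly affects the later evolution. While it melts, however, it governs the critical points and steers the separatrices near the curve. The device is suggested by the example in \cite{LP} of two peaks joined by a narrow ridge. Our task is to control the entire Morse-Smale complex at all heights of the ridge, and to show that every edge of $\G$ can be produced in this way in front of every $u$ of the right class.

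Section~\ref{sec:comb} lists the edges of $\G$. Section~\ref{sec:anal} proves a transversality lemma and reduces the critical points of a melting ridge to those of a function of one variable. Section~\ref{sec:dyn} follows the separatrices and realizes every walk by the heat equation. Section~\ref{sec:geom} returns to convex bodies and proves Theorems~\ref{thm:main} and~\ref{thm:life}.

\section{Combinatorial part}\label{sec:comb}

If a generic function has a saddle, then each face of its graph, called a \emph{cell}, is filled by trajectories from a minimum to a maximum. It is bounded by two broken trajectories, its \emph{sides}, each of which passes through one saddle \cite{EHZ}. The following lemma restates the face contractions, vertex splittings and diagonal slides of \cite{DHL} from the point of view of the later vertex of an edge.

\begin{lem}\label{lem:edges}
Let $(\Gamma_-,\Gamma_0,\Gamma_+)$ be an edge of $\G$ and let $u$ be a function of class $\Gamma_+$. Then $\Gamma_0$ and $\Gamma_+$ determine $\Gamma_-$. After replacing all functions by their negatives if necessary, $\Gamma_0$ arises from the graph of $u$ in one of the following ways.
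\begin{enumerate}
\item[(a)] \emph{Creation.} The ascending separatrices of a saddle $h$ end at distinct maxima $M,M'$. The separatrix from $h$ to $M$ is collapsed to a fold.
\item[(b)] \emph{Annihilation.} Let $\Lambda$ be a small level curve around a maximum $M$, and let $J_*\subsetneq\Lambda$ be a closed arc whose two ends lie on no separatrix. A fold is placed inside $\Lambda$ and joined to $M$. The separatrices crossing $J_*$ are redirected to the fold, and the descending separatrices of the fold run to minima through the ends of $J_*$.
\item[(c)] \emph{Slide.} One side of a cell $Q$ contains an ascending separatrix $\sigma_1$ of a saddle $h_1$. The other side contains a descending separatrix $\sigma_2$ of a saddle $h_2\ne h_1$. These two separatrices are replaced by a connection from $h_1$ to $h_2$ across $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We read the statement off from the usual unfoldings \cite{Sotomayor,GH}. Suppose that $\Gamma_0$ has a fold. We may take it to be of maximum type, and then its ascending separatrix ends at a maximum. On one side of $\Sigma$ the fold splits into a saddle and a new maximum, joined by a short separatrix. The other ascending separatrix of this saddle follows that of the fold. If this side is $\Gamma_+$, we obtain (a).

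On the other side the fold disappears. The closure of its ascending separatrix has a disc neighborhood which contains no further critical point and which ascending trajectories enter transversally. The descending separatrices of the fold cut off, on the boundary of the disc, the arc of points that flow to the fold. Once the fold has disappeared the disc contains only a maximum, and the flow identifies its boundary with a small level curve. If this side is $\Gamma_+$, we obtain (b).

A connection joins distinct saddles. On either side of $\Sigma$ it breaks into two separatrices with a cell between them, which gives (c).

In each case the data are combinatorial, so a homeomorphism of graphs transfers them to $u$. Also, $\Gamma_0$ determines the pair of classes on its two sides, which proves the first assertion.
\end{proof}

\section{Analytical part}\label{sec:anal}

Let
\[
\X=\Big\{f\in C^\infty(\S^2):\ \int_{\S^2}f(x)\,x\,dx=0\Big\}.
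\]
This space is invariant under the heat semigroup $e^{t\Delta}$ and under $f\mapsto-f$.

\subsection{Regular paths are typical}

The next lemma is the Kupka-Smale argument for one-parameter families (cf.\ \cite{Sotomayor,PT}), in a form that allows us to perturb only the initial data of an evolution equation.

\begin{lem}\label{lem:trans}
Let $\mathcal P$ be an open subset of a closed subspace of $C^\infty(\S^2)$, and let $f:\mathcal P\times[0,T]\to C^\infty(\S^2)$ be smooth. Suppose that for each $(\xi,t)$ there is a smooth function $\omega>0$ such that the closure of the range of $\partial_\xi f(\xi,t)$ contains every $\phi$ with $\omega\phi\in\X$. Then the path $f(\xi,\cdot)$ is regular for an open and dense set of $\xi\in\mathcal P$.
\end{lem}

\begin{proof}
Openness follows from stability. Let $\Omega\subsetneq\S^2$ be compact. Every smooth function agrees near $\Omega$ with some $\phi$ satisfying $\omega\phi\in\X$, because three moments can be corrected by bump functions supported off $\Omega$. Hence, even for fixed $t$, the map $f$ is transversal to every submanifold of finite codimension whose tangent spaces each contain all functions vanishing near some such $\Omega$. For the same reason the $3$-jets of $f(\xi,t)$ at one or two points depend submersively on $\xi$. Sard's theorem on finite-dimensional slices of $\mathcal P$, together with Baire's theorem, now gives a residual set of $\xi$ for which the path is transversal to any given countable family of such conditions.

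Degenerate critical points other than folds have codimension $4$ among jets, and pairs of folds have codimension $6$ among pairs of jets. The variables $(t,x)$ and $(t,x,x')$ have dimensions $3$ and $5$, so neither occurs on the path.

Any other function outside $\M\cup\Sigma$ has two connections, or a fold and a connection. A given connection persists exactly when the distance between its two separatrices, measured on a transversal, vanishes. If a fold is present, this distance is defined on the hypersurface of functions that retain the fold. Consider a perturbation supported near an interior point of the connection, whose normal derivative along it has one sign and is not identically zero. By Melnikov's formula it changes the distance at a nonzero rate, and it affects neither the fold nor the other connection. So the two degeneracies persist on a submanifold of codimension $2$, of the kind considered above. Countably many of these suffice, since a connection consists of two local invariant manifolds and a compact orbit segment. The path misses all of them.

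Finally, we may require the path to be transversal to $\Sigma$ and to miss $\Sigma$ at $t=0$ and $t=T$.
\end{proof}

Applying the lemma to $f(\xi,t)=\xi+(1-t)f_0+tf_1$, with $f_0,f_1$ generic and $\xi$ small, shows that $\G$ is connected.

\subsection{Melting ridges}

Let $u\in\X$ be generic, and let $\gamma$ be a smooth embedded compact arc or closed curve. We use Fermi coordinates $(s,y)$, where $s$ is arc length on $\gamma$ and $y$ is the signed distance from it. The metric is then $dy^2+G^2ds^2$ with $G(s,0)=1$. Let $a(s)\ge0$ be a smooth function vanishing near the ends of $\gamma$, and let $A_0>0$. We call
\[
p(s)=u(s,0),\qquad p_\lambda=p+\lambda a\quad(0\le\lambda\le A_0)
\]
the \emph{profiles} of the ridge, and assume the following.
\begin{enumerate}
\item[(R1)] Every critical point of $p$ is a maximum of $u$, or a saddle of $u$ at which $p''>0$.
\item[(R2)] We have $a>0$ at every critical point of every profile $p_\lambda$.
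\end{enumerate}
Let $\delta_\gamma$ be the length measure on $\gamma$. Choose a smooth $\psi$, supported away from $\gamma$, with the same first moments as $a\delta_\gamma$. The \emph{melting ridge} and its \emph{amplitude} are
\[
w(t)=e^{t\Delta}\big(u+\eps(a\delta_\gamma-\psi)\big),\qquad A=\frac{\eps}{\sqrt{4\pi t}}.
\]
We consider only the times $t\in[t_-,t_+]$, where $t_-=\eps^2/(4\pi A_0^2)$. Thus $A$ decreases from $A_0$ to nearly $0$. Put $N=\{|y|\le\delta\}$ and $\lambda=Ae^{-y^2/4t}\in[0,A_0]$.

\emph{Order of choices.} We first fix $u,\gamma,a,A_0$ and any auxiliary intervals and thresholds. Then we take $\delta$ small, then $t_+$ small, and finally $\eps$ small. The constants $c,C>0$ in estimates on $N$ do not depend on $\delta$, $t$ or $\eps$.

\begin{lem}[Ridge Lemma]\label{lem:ridge}
\begin{enumerate}
\item[(i)] We have $w(t)\in\X$, and $w(t_+)\to e^{t_+\Delta}u$ as $\eps\to0$. Outside any fixed neighborhood of $\gamma(\supp a)$, we have $w(t)-u=O(\sqrt{t})$ with all derivatives. In $N$,
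\begin{equation}\label{eq:ridge}
w=u+tE+Ae^{-y^2/4t}\,b,
\end{equation}
where $E(s,y,t,\eps)$ and $b(s,y,t)$ are smooth up to $t=0$, and $b(s,0,0)=a(s)$. In particular,
\begin{equation}\label{eq:ws}
w_s=p_\lambda'(s)+O(\delta+t).
\end{equation}
\item[(ii)] Let $I$ be a compact neighborhood of the set of critical points of the profiles, on which $a>0$. The critical points of $w(t)$ in $N$ satisfy $s\in I$ and $|y|\le Ct$. Their $s$-coordinates are the zeros of a function
\[
\Phi(s)=p_A'(s)+O(t),
\]
where the estimate holds with all $s$-derivatives. Zeros with $\Phi'>0$ correspond to saddles, zeros with $\Phi'<0$ to nondegenerate maxima, and double zeros to folds of maximum type. On any range $A\ge A_1>0$, using $A$ in place of $t$, we have $\Phi\to p_A'$ with all derivatives in $(s,A)$ as $\eps\to0$.
\item[(iii)] Let $A\ge A_1>0$ and let $I_1$ be a compact interval on which $a>0$. Ascending trajectories cross both long sides of the \emph{core} $I_1\times[-\sqrt t,\sqrt t]$ inward. If a saddle or fold in the core is farther than $2\sqrt t$ from its ends, then its two descending separatrices run inside the core to the two long sides, and $s$ changes by at most $2\sqrt t$ on the way.
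\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\varphi=(4\pi t)^{-1/2}e^{-y^2/4t}$. Then
\[
(\partial_t-\Delta)(\varphi b)=\varphi\Big(b_t-\Delta b+\frac yt\,b_y+\frac{yG_y}{2tG}\,b\Big).
\]
The bracket vanishes formally for $b=\sum t^jb_j$, where $b_0=aG^{-1/2}$ and
\[
(G^{1/2}b_j)(s,y)=\int_0^1\vartheta^{j-1}(G^{1/2}\Delta b_{j-1})(s,\vartheta y)\,d\vartheta .
\]
Borel's lemma gives a smooth $b$ with this expansion, supported in $\{s\in\supp a\}$. Let $\chi(y)$ be a fixed cutoff equal to $1$ near $0$. Then $\chi\varphi b\to a\delta_\gamma$ as $t\to0$, and $(\partial_t-\Delta)(\chi\varphi b)$ is smooth and flat at $t=0$. By Duhamel's formula, $e^{t\Delta}(a\delta_\gamma)-\chi\varphi b$ is also smooth and flat at $t=0$. Since $\psi=0$ in $N$ and $\eps=O(\sqrt t)$, (i) follows.

(ii) By \eqref{eq:ws} there is no critical point with $s\notin I$. We claim that near $\gamma$ there are smooth functions $k$ and $m>0$ with
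\[
u_y=ku_s-my .
\]
Where $p'\neq0$, take $m=1$ and solve for $k$. At a critical point of $p$ we have $u_{ss}\ne0$ and $u_y=0$ by (R1). So $(u_s,y)$ are local coordinates, and Hadamard's lemma gives $k$ and $m$. At that point $m=-(u_{ss}u_{yy}-u_{sy}^2)/u_{ss}$, which is positive by (R1). A partition of unity proves the claim.

Put $Z=\partial_y-k\partial_s$. The critical points are the solutions of $w_s=Zw=0$, and
\[
Zw=-y\Big(m+\frac{\lambda b}{2t}\Big)+tZE+\lambda Zb .
\]
Over $I$ we have $m,b\ge c$. Thus $Zw=0$ gives $c|y|(t+\lambda)/t\le C(t+\lambda)$, that is, $|y|\le Ct$. Set $y=t\eta$ and $\beta=A/(t+A)\in[0,1]$. Then $Zw=(t+A)\Xi$, where
\[
\Xi=(1-\beta)(ZE-m\eta)+\beta e^{-t\eta^2/4}\big(Zb-\tfrac12\eta b\big)
\]
is smooth in $(s,\eta,t,\eps,\beta)$. At $t=0$ it is affine in $\eta$, with slope at most $-c$. So for small $t$ the equation $\Xi=0$ has a unique solution $\eta$ in the relevant bounded range, and this solution is smooth in $(s,t,\eps,\beta)$. Define $\Phi(s)=w_s(s,t\eta)$. By \eqref{eq:ridge}, $\Phi-p_A'$ is $t$ times a smooth function of $(s,t,\eps,\beta,A)$. For $A\ge A_1$, both $t=\eps^2/(4\pi A^2)$ and $\beta$ are smooth in $(A,\eps)$ up to $\eps=0$. This proves the estimates for $\Phi$.

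The passage from $(w_s,Zw)$ to $\Phi$ is a Lyapunov-Schmidt reduction, so double zeros correspond to folds. At a critical point the determinant of the Hessian is $\Phi'\,\partial_y(Zw)$, and $\partial_y(Zw)<0$. The Hessian is negative in the direction $Z$, because $Z(Zw)=(t+A)(t^{-1}\Xi_\eta-k\Xi_s)<0$. This identifies the types.

(iii) By \eqref{eq:ridge}, $\sgn(y)w_y\le-c/\sqrt t$ on the long sides of the core. Inside it,
\[
w_{yy}\le-c/t,\qquad w_{sy}=O(t^{-1/2}),\qquad w_{ss}=O(1).
\]
The descending field is $(-G^{-2}w_s,-w_y)$. The difference $(\tilde s,\tilde y)$ between one of its trajectories in the core and the critical point solves a linear system, whose matrix is an average of Jacobians. The $yy$-entry of this matrix is at least $c/t$, and the other entries are $O(t^{-1/2})$. Hence the cone $|\tilde s|\le|\tilde y|$ is invariant, and $|\tilde y|$ grows exponentially in it. The descending separatrices start along the eigenvector of the large eigenvalue, which lies inside the cone. The assertion follows.
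\end{proof}

A double zero of $\Phi$ with $\partial_A\Phi\ne0$ is a transversally unfolded fold, again by the Lyapunov-Schmidt reduction.

\section{Dynamical part}\label{sec:dyn}

In this section we prove the counterpart of Theorem~\ref{thm:main} for the heat equation.

\begin{thm}\label{thm:heat}
Let $W$ be a finite walk in $\G$. Let $\Op$ be a nonempty open subset of $\X$, consisting of generic functions whose class is the last vertex of $W$. Then there is a smooth solution of $w_t=\Delta w$ in $\X$, on an arbitrarily short time interval, which is regular, has history $W$ and ends in $\Op$.
\end{thm}

We use two kinds of ridges. A \emph{crest} follows the ascending separatrices of a saddle, and a \emph{ramp} runs obliquely across the trajectories. By Lemma~\ref{lem:ridge}(i), a compact piece of a trajectory of $\nabla u$ that avoids $\gamma(\supp a)$ is only slightly perturbed. So is a separatrix whose closure avoids this set. We use this repeatedly.

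\subsection{Crests}

Let $h$ be a saddle of $u$. Together with its ascending separatrices it forms a smooth curve. In Morse coordinates near the maxima at its ends, we modify this curve, keeping it transversal to the level circles, so that it ends in radial segments. If the two maxima are distinct, we prolong the segments a little beyond them. If they coincide, we arrange that the two segments are opposite and obtain a closed curve.

We call the resulting smooth embedded curve $\gamma$ a \emph{crest} of $h$, and place $h$ at $s=0$. The only critical points of $p$ are the minimum at $h$ and the one or two maxima, so (R1) holds. Moreover, $u\ge u(h)$ on $\gamma$, and $\gamma$ misses the closures of the descending separatrices of all other saddles.

\begin{lem}\label{lem:crest}
For a crest $\gamma$ there is $\rho>0$ with the following property. Suppose that (R2) holds, that $a>0$ on $[-\rho,\rho]$, and that all critical points of the profiles, other than nondegenerate maxima, lie in $|s|<\rho/4$. Then, for every $t\in[t_-,t_+]$, all descending separatrices of $w(t)$ end at minima. In particular, $w(t)$ has no connection.
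\end{lem}

\begin{proof}
Near $h$ the curve $\gamma$ is invariant, so $u_y(s,0)=0$. Also $u_{ss}>0>u_{yy}$ at $h$. Take $L$ large and then $\rho$ small, so that the rectangle $P=\{|s|\le\rho,\ |y|\le L\rho\}$ meets no ascending separatrix of another saddle and
\[
yu_y\le-cy^2\ \text{ in }P,\qquad \sgn(s)u_s\ge c\ \text{ in }P\cap\{|s|\ge\rho/2\},
\]
while $u<u(h)$ on the two edges $|y|=L\rho$ of $P$. The trajectories of $\nabla u$ descending from these edges end at minima and stay away from $\gamma$. Hence the corresponding trajectories of $\nabla w$ also end at minima, as do the descending separatrices of the saddles outside $N$. By Lemma~\ref{lem:ridge}(ii), a saddle or fold in $N$ lies in $|s|<\rho/4$, $|y|\le Ct$. It remains to show that its descending separatrices reach the edges $|y|=L\rho$ of $P$.

First, they reach $|y|=\sqrt t$ with $|s|\le\rho/2$. Choose a small threshold $A_1>0$. For $A\ge A_1$ the claim follows from Lemma~\ref{lem:ridge}(iii). For $A\le A_1$, the continuation of $h$ is the only critical point in $N$ that is not a maximum. By \eqref{eq:ws}, descending trajectories cannot leave the rectangle $|s|\le\rho/2$, $|y|\le\sqrt t$ through its short sides. The separatrices cannot converge inside it, so they leave through its long sides.

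Next, in the part of $P\cap N$ where $|y|\ge\sqrt t$, formula \eqref{eq:ridge} gives
\[
\sgn(y)w_y\le-c|y|+Ct+\lambda\big(C-c|y|/t\big)\le-c'|y|-c'\lambda/\sqrt t .
\]
So $|y|$ increases along descending trajectories. On the lines $|s|=\rho/2+|y|/2L$, the derivative of $|s|-|y|/2L$ along such a trajectory is
\[
-G^{-2}\sgn(s)w_s+\frac{\sgn(y)w_y}{2L}\le-c+C\lambda-\frac{c'\lambda}{2L\sqrt t}<0 .
\]
Both conclusions also hold in $P\setminus N$, where $w$ is close to $u$. Thus the separatrices stay between these lines until they reach $|y|=L\rho$.
\end{proof}

\subsection{Ramps}

Let $\B$ be a closed flow box of $\nabla u$, whose bottom and top are arcs of level curves. Let $\vartheta$ be a coordinate on $\B$ that is constant along trajectories. A \emph{ramp} is an arc $\gamma$ that crosses $\B$ from one side to the other, between the bottom and the top, and along which both $u$ and $\vartheta$ have positive derivative. We write $\vartheta(s)$ for the value of $\vartheta$ at $\gamma(s)$, and orient $y$ so that $u_y>0$. We always take $\gamma(\supp a)$ in the interior of $\B$. Conditions (R1) and (R2) hold automatically, because $p'>0$ and $a'=0$ wherever $a=0$.

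\begin{lem}\label{lem:ramp}
Suppose that $a>0$ and $p_\lambda'>0$ on $[s_1,s_2]$ for all $\lambda\in[0,A_0]$. Let $J$ be a compact subset of the bottom of $\B$ on which $\vartheta(s_1)<\vartheta<\vartheta(s_2)$. If $A\ge1/2$, then every ascending trajectory of $w(t)$ through $J$ meets the segment $\{s=s_2,\ |y|\le\sqrt t\}$.
\end{lem}

\begin{proof}
The trajectory stays close to one of $\nabla u$ until it reaches $y=-\delta$. It does so at a value of $s$ in a compact subinterval of $(s_1,s_2)$ that is independent of $\delta$. For $s\in[s_1,s_2]$ and $-\delta\le y\le-\sqrt t$ we have
\[
w_y=u_y+O(t)+\lambda\big(b_y+|y|b/2t\big)\ge c,\qquad |w_s|\le C .
\]
Hence the trajectory enters the core over $[s_1,s_2]$ after $s$ has changed by $O(\delta)$. It cannot leave through the long sides, by Lemma~\ref{lem:ridge}(iii), and $w_s>0$ in the core, by \eqref{eq:ws}. So it leaves at $s=s_2$.
\end{proof}

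\subsection{Proof of Theorem \ref{thm:heat}}

It suffices to treat a single edge $(\Gamma_-,\Gamma_0,\Gamma_+)$. Indeed, by stability, the initial value of the solution obtained has a neighborhood $\Op'$ in $\X$ all of whose members evolve with the same history and end in $\Op$. We then apply the result to the preceding edge and to $\Op'$, and so on.

Take $u\in\Op$. For any ridge on $u$, the function $w(t_+)$ is close to $u$ and lies in $\Op$, and $t_+$ is as small as we like. By Lemma~\ref{lem:edges}, we need only find a solution which ends in $\Op$ and whose last nongeneric moment is a transversal crossing of $\Sigma$ with class $\Gamma_0$. We then start the solution shortly before that moment. We follow the three cases of Lemma~\ref{lem:edges}.

\smallskip
\emph{Case 1, creation.} Let $\gamma$ be a crest of $h$, with $M$ at $s_M<0$ and $M'$ at $s_{M'}>0$. Take $\rho$ from Lemma~\ref{lem:crest}, so small that $[-\rho,\rho]\subset(s_M,s_{M'})$. Choose a smooth function $g$ near $[s_M,0]$ with simple zeros at $s_M$ and $0$, whose only critical point between them is a nondegenerate maximum $g(s^*)=1$ with $-\rho/8<s^*<0$. Then $-p'/g$ is smooth and positive near $[s_M,0]$.

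Choose $a$ such that $a'=-p'/g$ near $[s_M,0]$, $a'\ge0$ for $s\le s_{M'}$, $a'\le0$ for $s\ge s_{M'}$, and $a$ is constant near $s_{M'}$. Let $A_0=2$. Outside $[s_M,0]$, the only critical point of $p_\lambda$ is the nondegenerate maximum $s_{M'}$. On $[s_M,0]$ we have
\[
p_\lambda'=a'\,(\lambda-g).
\]
For $\lambda<1$ this gives one maximum and one minimum, the latter in $(s^*,0]$. They merge in a transversally unfolded double zero at $\lambda=1$, and are absent for $\lambda>1$.

By Lemma~\ref{lem:ridge}(ii), $w(t)$ has a degenerate critical point at exactly one time, and it is a transversally unfolded fold. At that time the continuations of $h$ and $M$ merge. By Lemma~\ref{lem:crest} there is never a connection. So the path is regular. Since $M'\ne M$, only one separatrix joins $h$ to $M$, and it is the one that collapses. The class at the fold is therefore $\Gamma_0$.

\smallskip
\emph{Case 2, annihilation.} Let $D$ be the disc around $M$ bounded by $\Lambda$. Enlarge $J_*$ slightly at both ends to a closed arc $J_1\subsetneq\Lambda$, so that the added pieces meet no separatrix. Let $\B\subset D$ be a flow box with bottom $J_1$, and let $\gamma$ be a ramp in it. Choose $s_1<s_2$ with $\vartheta(s_1)<\vartheta<\vartheta(s_2)$ on $J_*$.

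Choose $a$ positive on an open interval containing $[s_1,s_2]$ and zero elsewhere, with $a'\ge0$ for $s\le s_2$. We also require that $-a'/p'$ attain its maximum at a single point $s^*$, that this maximum be nondegenerate, and that its value be $1$. Then $s^*>s_2$. Take $A_0$ slightly larger than $1$. The profile $p_\lambda$ has no critical point for $\lambda<1$, and $p_\lambda'$ has a transversally unfolded double zero at $(s,\lambda)=(s^*,1)$.

By Lemma~\ref{lem:ridge}(ii) there is a time $t^*$, with $A$ close to $1$, at which $w$ has a single critical point in $N$, a transversally unfolded fold. For $t>t^*$ there is no critical point in $N$. The descending separatrices of the saddles of $u$ avoid $D$, so $w(t)$ is generic for $t>t^*$.

At time $t^*$, ascending trajectories still enter $D$ transversally, and $D$ contains just the fold and the continuation of $M$. So the ascending separatrix of the fold ends at this maximum. Its descending separatrices leave $D$ and cut it into two parts. Let $J\subset\Lambda$ be the open arc bounding the part in which trajectories ascend to the fold.

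Trajectories through the closure of $\Lambda\setminus J_1$ avoid the ridge and end at the maximum. Trajectories through $J_*$ enter the core at $s=s_2$, by Lemma~\ref{lem:ramp}. By Lemma~\ref{lem:ridge}(iii), the descending separatrices of the fold cut across the core near $s^*$. These trajectories are therefore trapped in the core between $s=s_2$ and that cut, and they converge to the fold without being its separatrices. Thus
\[
J_*\subset J\subset J_1 .
\]
The ends of $J$ lie in the added pieces of $J_1$, which no separatrix reaches from outside $D$. So the descending separatrices of the fold continue to minima, through the prescribed cells. Hence $w(t^*)$ lies in $\Sigma$ and has class $\Gamma_0$.

\smallskip
\emph{Case 3, slide.} We first arrange that $u(h_2)>u(h_1)$. Let $\gamma$ be a crest of $h_2$. If it is closed, take $a\equiv1$. Otherwise take $a=1$ between and near the two maxima, and let $a$ decrease monotonically to $0$ beyond them. Choose $A_0>|u(h_1)-u(h_2)|$. All profiles have the same nondegenerate critical points as $p$, so $w(t)$ is generic throughout $[t_-,t_+]$, by Lemmas~\ref{lem:ridge} and~\ref{lem:crest}. At time $t_-$ the critical value of $h_2$ has risen by $A_0+o(1)$, while that of $h_1$ has changed by $o(1)$. We replace $u$ by $w(t_-)$, follow $Q,\sigma_1,\sigma_2$ along the path, and replace $\Op$ by a neighborhood of $w(t_-)$ whose members remain generic and evolve into $\Op$.

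Now take an interval of regular values between $u(h_1)$ and $u(h_2)$. At these levels $Q$ is a strip bounded by $\sigma_1$ and $\sigma_2$. Widen it slightly to a flow box $\B$ that meets no other separatrix, with $\vartheta$ increasing from $\sigma_1$ to $\sigma_2$. Take a ramp in $\B$ and an interval $[s_1,s_2]$ whose interior contains the crossings with $\sigma_1$ and $\sigma_2$. Let $A_0=1$, and let $a$ be positive on $[s_1,s_2]$ and so small that $p_\lambda'>0$ everywhere for all $\lambda\in[0,1]$.

For all $t\in[t_-,t_+]$, the function $w(t)$ has no critical point in $\B$. Its critical points, and all its separatrices other than $\sigma_1,\sigma_2$, are close to those of $u$. So the only possible degeneracy is $\sigma_1=\sigma_2$. The separatrix $\sigma_1$ enters the bottom of $\B$ near its original position, and $\sigma_2$ meets the top near its original position. Trajectories near the two sides of $\B$ are only slightly perturbed and act as barriers, so $\sigma_1$ leaves $\B$ through the top. Let $\mu(t)$ be the value of $\vartheta$ on $\sigma_1$ minus its value on $\sigma_2$, both taken at the top. Then $\mu$ is continuous, it vanishes exactly when $\sigma_1=\sigma_2$, and $\mu(t_+)<0$.

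At time $t_-$, Lemma~\ref{lem:ramp} shows that $\sigma_1$ passes through $N$ at $s=s_2$. By \eqref{eq:ws}, $s$ increases as long as it stays in $N$. Both lines $y=\pm\delta$ are crossed in the direction of increasing $y$. So $\sigma_1$ leaves $N$ through $y=\delta$ at some $s\ge s_2$ and does not return. It reaches the top with $\vartheta\ge\vartheta(s_2)-C\delta-o(1)$. Hence $\mu(t_-)>0$.

These properties survive a small perturbation of $w(t_-)$ in $\X$. The range of $e^{t\Delta}$ on $\X$ contains all spherical harmonics of degree other than $1$, so it is dense in $\X$. By Lemma~\ref{lem:trans} we may therefore assume that the path is regular. Let $t^*$ be the last zero of $\mu$. For $t>t^*$ the function $w(t)$ is generic, and the arc of the top of $\B$ between $\sigma_1$ and $\sigma_2$ crosses the continuation of $Q$. This arc shrinks to a point as $t$ decreases to $t^*$. Hence $w(t^*)$ has class $\Gamma_0$. \qed

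\smallskip
Note that Case 3 does not distinguish between secondary and tertiary edges.

\section{Geometrical part}\label{sec:geom}

We use the standard theory of strictly parabolic equations on a closed manifold \cite{Lunardi}. If a smooth solution exists on $[0,T]$, then so do the solutions with nearby initial data, and they depend smoothly on these data, both in $C^\infty$ and in the H\"older spaces $C^{n,1/2}$, $n\ge2$.

Let $\mathcal H_2\subset\X$ be the space of spherical harmonics of degree $2$, that is, of traceless quadratic forms. A form with three distinct eigenvalues is generic and has class $\E$. Indeed, its critical points lie on its axes and its separatrices lie on the coordinate great circles.

\subsection{From the heat equation to abrasion}\label{ss:transfer}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\G$ is connected, we may prolong $W$ to a walk that ends at $\E$. Apply Theorem~\ref{thm:heat} to this walk and to a small neighborhood of a form $q_0\in\mathcal H_2$ with distinct eigenvalues. Restricting the solution to an initial interval, we obtain a regular solution $w(\tau)\in\X$, $\tau\in[0,\tau_0]$, with history $W$ and with $\tau_0$ as small as we like.

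For the radial function $r$ about a fixed origin, the flow \eqref{eq:flow} reads
\[
r_t=-F(\kappa_1,\kappa_2)\sqrt{1+|\nabla r|^2/r^2}.
\]
Let $R(t)$ be the radius of the given ball as it evolves. A variation $\phi$ of $r$ changes $\kappa_1+\kappa_2$ by $-R^{-2}(\Delta+2)\phi$. So the linearized equation is
\[
\phi_t=\dot\tau\,(\Delta+2)\phi,\qquad
\dot\tau=R^{-2}\frac{\partial F}{\partial\kappa_1}(R^{-1},R^{-1})>0,\quad \tau(0)=0 .
\]
One solution is $\phi=e^{2\tau}w(\tau)$. As $\tau_0$ is small, $\tau(T)=\tau_0$ for some $T$ within the life of the ball.

For small $\eps>0$, let $K_\eps$ be the convex body with radial function $R(0)+\eps w(0)$. Then $K_\eps(t)$ has radial function $R+\eps\phi+O(\eps^2)$. Its first moment is $\frac14\int r^4x\,dx$, which is $O(\eps^2)$ because $\phi\in\X$. Moving the origin to the center of mass therefore changes only the error term:
\begin{equation}\label{eq:transfer}
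r_{K_\eps(t)}=R(t)+\eps e^{2\tau}w(\tau)+O(\eps^2)\qquad\text{in }C^\infty(\S^2\times[0,T]).
\end{equation}
Adding constants, multiplying by positive constants and reparametrizing time preserve regularity and history. By stability, $r_{K_\eps(t)}$ is regular with history $W$ for small $\eps$. By stability again, the same holds for all bodies near $K_\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), apply Theorem~\ref{thm:main} to a single edge and reparametrize time. For (ii), note that the data of Lemma~\ref{lem:edges}(b) can be chosen at any maximum. If $U\ge2$, the data of Lemma~\ref{lem:edges}(a) exist too, since the ascending separatrices form a connected graph containing all maxima. Cases 1 and 2 above turn any such data into an edge, and the same holds for minima. So every lattice path lifts to a walk. For (iii), recall that $\G$ is connected and that each edge can be traversed in both directions.
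\end{proof}

\subsection{The end of the walk}

Now let $F$ be the speed of Firey's flow or of the mean curvature flow. It is homogeneous of degree $\alpha=2$ or $\alpha=1$, respectively, and we rescale time so that $F(1,1)=1$. By the theorems of Andrews \cite{Andrews} and Huisken \cite{Huisken}, every convex body remains smooth and positively curved, shrinks to a point in finite time, and converges in $C^\infty$ to a ball after rescaling. For the mean curvature flow, the role of the second harmonics in the rate of convergence is well known \cite{Sesum}. Perturbing initial data by means of the dense range of the linearized flow is also a known device, see for example \cite{SX}. We give the arguments in the form we need.

The support function satisfies $h_t=-\Psi(\nabla^2h+h\,\mathrm{Id})$, where $\Psi$ is $F$ evaluated at the reciprocals of the eigenvalues. Write
\[
h=\varrho\,(1+v)+\langle z,x\rangle ,
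\]
where $\varrho>0$, $z\in\mathbb R^3$, and $v$ has no harmonics of degree $0$ or $1$. Let $\Pi$ be the projection onto such functions, and $\Pi_2$ the projection onto $\mathcal H_2$. Put $\Psi[v]=\Psi(\nabla^2v+(1+v)\mathrm{Id})$, and denote the mean over $\S^2$ by a bar. In the time $\theta$ given by $d\theta=\varrho^{-\alpha-1}dt$, which tends to infinity at extinction, the shape $v$ solves
\begin{equation}\label{eq:norm}
v_\theta=-\Pi\Psi[v]+\overline{\Psi[v]}\,v .
\end{equation}
The linearization at $v=0$ is $\frac\alpha2(\Delta+2)+1$. It acts on $\mathcal H_2$ as multiplication by $-\nu$, where $\nu=2\alpha-1>0$. Its other eigenvalues are at most $-(5\alpha-1)<-\nu$.

Let $Y=\Pi\,C^{4,1/2}(\S^2)$, with norm $\|\cdot\|$. By Schauder estimates and the implicit function theorem, the solution maps $S_\theta$ of \eqref{eq:norm}, $0\le\theta\le1$, are smooth near $0\in Y$, with uniform bounds. For small $v$ we also have
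\begin{equation}\label{eq:radial}
\|r_K/\varrho-1-v\|_{C^2}\le C\|v\|^2 .
\end{equation}
To see this, take $\varrho=1$ and $z=0$. The boundary point with normal $x$ is $(1+v)x+\nabla v$, so the radial function about the origin is $1+v+O(\|v\|^2)$. As $v$ has no first harmonics, the center of mass is within $O(\|v\|^2)$ of the origin.

\begin{lem}\label{lem:koenigs}
Near $0\in Y$ there is a $C^1$ map $q$ into $\mathcal H_2$ with $Dq(0)=\Pi_2$, such that $e^{\nu\theta}S_\theta v\to q(v)$ as $\theta\to\infty$. Moreover, for all $\theta\ge0$,
\begin{equation}\label{eq:cone}
\|e^{\nu\theta}S_\theta v-\Pi_2v\|\le C\big(\|v-\Pi_2v\|+\|v\|^2\big).
\end{equation}
\end{lem}

\begin{proof}
We follow Koenigs' linearization argument. Write $S_1=L+\mathcal N$, where $L=DS_1(0)$, $\mathcal N(v)=O(\|v\|^2)$ and $D\mathcal N(v)=O(\|v\|)$. Put $\zeta=e^{-\nu}<1$. In an equivalent norm $\|L\|=\zeta$, and $\zeta^{-n}L^n\to\Pi_2$.

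Let $v_n=S_nv$. The inequality $\|v_{n+1}\|\le(\zeta+C\|v_n\|)\|v_n\|$ first shows that $v_n$ decays geometrically, and then that $\|v_n\|\le C\zeta^n\|v\|$. In the same way, $\|DS_n(v)\|\le C\zeta^n$. In the identity
\[
\zeta^{-n}v_n=\zeta^{-n}L^nv+\sum_{j<n}\zeta^{-n}L^{n-1-j}\mathcal N(v_j),
\]
the $j$th summand is $O(\zeta^j\|v\|^2)$. This gives \eqref{eq:cone} at integer times, and convergence to
\[
q(v)=\Pi_2v+\sum_{j\ge0}\zeta^{-1-j}\,\Pi_2\mathcal N(v_j).
\]
The derivative of the $j$th term is $O(\zeta^j\|v\|)$. So $q$ is $C^1$ and $Dq(0)=\Pi_2$. For intermediate times use $S_{n+\theta}v=DS_\theta(0)v_n+O(\|v_n\|^2)$, where $0\le\theta\le1$.
\end{proof}

Let $q_0\in\mathcal H_2$ have distinct eigenvalues. Suppose that the shape of a body satisfies
\begin{equation}\label{eq:settled}
\|v/\eps-q_0\|<\delta_0\qquad\text{for some }0<\eps<\delta_0 .
\end{equation}
By \eqref{eq:cone} and \eqref{eq:radial}, the function $\eps^{-1}e^{\nu\theta}(r_{K(t)}/\varrho-1)$ stays within $C\delta_0$ of $q_0$ in $C^2$ at all later times. So if $\delta_0=\delta_0(q_0)$ is small enough, the body remains generic and of class $\E$ until it vanishes. We call a body \emph{settled} if it satisfies \eqref{eq:settled} for some such $q_0$. This is an open condition.

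\begin{proof}[Proof of Theorem \ref{thm:life}]
Let $\mathcal V$ be the set of bodies $K$ for which there is a $T$ such that $r_{K(t)}$ is regular on $[0,T]$ and $K(T)$ is settled. The set $\mathcal V$ is open, and its members have complete histories ending at $\E$. For (i) we show that it is dense.

The differential of $h(0)\mapsto h(t)$ has dense range in $C^\infty(\S^2)$. Indeed, it is the solution operator of a linear, uniformly parabolic equation with smooth coefficients. A distribution annihilating its range generates a solution of the adjoint equation that is smooth before time $t$ and vanishes at time $0$. By backward uniqueness \cite{LM} this solution is zero, and hence so is the distribution.

Given $K$, choose a time at which its shape $v$ is so small that $Dq(v)$ maps $\mathcal H_2$ onto itself. The map $h\mapsto v$ is a submersion. By the previous paragraph, the map taking the initial body to the value of $q(v)$ at this time has surjective differential at $K$. Hence there are bodies $K'$ arbitrarily near $K$ for which this value has distinct eigenvalues. By Lemma~\ref{lem:koenigs}, $K'(T)$ is settled for some $T$. The same is then true on a neighborhood $\mathcal P$ of $K'$.

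We apply Lemma~\ref{lem:trans} to the map that sends a body in $\mathcal P$ and a time $t\in[0,T]$ to $r_{K(t)}$. Variations of the support function correspond bijectively to variations of the radial function $r$ about a fixed point, which we take to be the current center of mass. A variation $\phi$ with $r^3\phi\in\X$ does not move the center of mass to first order. So the hypothesis of the lemma holds with $\omega=r^3$. Thus $\mathcal P$ meets $\mathcal V$, which proves (i).

For (ii), let $W$ end at $\E$. In Subsection~\ref{ss:transfer}, use $W$ itself, and let the solution of the heat equation end so close to $q_0$ that $\|\Pi w(\tau_0)-q_0\|<\delta_0/2$. By \eqref{eq:transfer}, the shape of $K_\eps(T)$ is
\[
v=\eps'\,\Pi w(\tau_0)+O(\eps^2),\qquad \eps'=\eps e^{2\tau_0}/R(T).
\]
So $K_\eps(T)$ is settled for small $\eps$. Therefore $K_\eps$, and every body near it, has complete history $W$.
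\end{proof}

\section{Summary}

We have shown that the metagraph records exactly the possible finite histories of abrasion. Every walk in it is followed, without any additional equilibrium or bifurcation, by an open set of solutions of every flow \eqref{eq:flow}. For Firey's flow and the mean curvature flow, the complete histories of typical bodies are precisely the finite walks that end at the class of the ellipsoid. Theorem~\ref{thm:heat} gives the corresponding statement about finite histories for Gaussian blurring on the sphere, where it extends the local examples of \cite{LP,Damon} to arbitrary global sequences of bifurcations.

Within these models, the decrease in the number of equilibria seen in pebbles therefore cannot be a monotonicity law valid for all shapes. It has to be statistical, as proposed in \cite{Domokos}, or asymptotic, as in Theorem~\ref{thm:life}. Our open sets consist of nearly spherical bodies, and their bifurcations take place on widely separated time scales. We have not estimated their size, so we do not say how likely a given walk is for natural fragments. We have also not proved Theorem~\ref{thm:life} for Bloore's flow, and we do not address Conjecture~1 of \cite{DHL} on the connectedness of the tertiary classes.

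\end{document}
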